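# Strong instability of Klein–Gordon ground states in every dimension, with the optimal growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u=g(u)$ on $\mathbb R^N$, $N\ge1$, under the Berestycki–Lions conditions. We prove that every global solution below the ground state energy and outside the potential well is unbounded, without any symmetry assumption. This settles the case $N=1$, left open by Jeanjean and Le Coz, and removes radial symmetry from their theorem and from Shatah's. We also find the optimal growth rate: the energy norm is at least $ct^{N/2}$. This bound holds at all large times if $N\le5$ or if $g$ is nondegenerate, and along a sequence of times in every case.

## 1. Introduction

### Setting

Consider
$$u_{tt}-\Delta u=g(u),\qquad u:[0,T)\times\mathbb R^N\to\mathbb C. \tag{1}$$
Here $g:[0,\infty)\to\mathbb R$ is continuous with $g(0)=0$. We set $g(z)=g(|z|)z/|z|$ and $G(z)=\int_0^{|z|}g$. Throughout, we assume the standard hypotheses for the existence of a ground state, as listed in [JL].

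For $N\ge2$ they are:

* $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s<0$, and the limit exists if $N=2$;
* as $s\to\infty$, $g(s)=o(s^{(N+2)/(N-2)})$ if $N\ge3$, and $g(s)=O(e^{\alpha s^2})$ for every $\alpha>0$ if $N=2$;
* $G$ is positive somewhere.

For $N=1$, $g$ is locally Lipschitz, and there is $\eta>0$ with $G<0$ on $(0,\eta)$ and $G(\eta)=0<g(\eta)$.

Write $\vec u=(u,u_t)$, let $\|\vec u\|$ be its $H^1\times L^2$ norm, and put
$$S(v)=\tfrac12\|\nabla v\|_2^2-\int G(v),\qquad E(u_0,u_1)=S(u_0)+\tfrac12\|u_1\|_2^2 .$$
A *ground state* is a nonzero $H^1$ solution $\varphi$ of $-\Delta\varphi=g(\varphi)$ with least action $S$. We use the following facts from [BL, BGK, JT]; see also [JL].

* If $N\ge2$, let $\Pi(v)=\frac{N-2}{2N}\|\nabla v\|_2^2-\int G(v)$. Ground states exist and satisfy $\Pi(\varphi)=0$. Their action is
$$m=\min\{S(v):v\in H^1(\mathbb R^N;\mathbb R)\setminus\{0\},\ \Pi(v)=0\}>0. \tag{2}$$
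* If $N=1$, put $m=2\int_0^\eta\sqrt{-2G}$. Up to phase and translation, a ground state is even and positive, with $\varphi(0)=\eta$ and $S(\varphi)=m$.

Define
$$\nu(v)=\begin{cases}\|v\|_\infty/\eta,&N=1,\\ \|\nabla v\|_2^2/(Nm),&N\ge2,\end{cases}\qquad \mathcal U=\{(u_0,u_1):E(u_0,u_1)<m,\ \nu(u_0)>1\}.$$
The set $\mathcal U$ is open in $H^1\times L^2$.

The energy density, momentum density and a modified stress tensor are
$$e=\tfrac12|u_t|^2+\tfrac12|\nabla u|^2-G(u),\quad p=-\operatorname{Re}(\bar u_t\nabla u),\quad \sigma_{ij}=|u_t|^2\delta_{ij}+\operatorname{Re}(\partial_iu\,\overline{\partial_ju}).$$
A *solution* is a distributional solution $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ of (1) that satisfies the local conservation laws
$$\partial_te+\operatorname{div}p=0,\qquad \partial_tp+\operatorname{div}\sigma=\nabla e. \tag{3}$$
Uniqueness is never used.

### Previous results

Shatah [Sh] proved strong instability of radial ground states for $N\ge3$: there are radial data arbitrarily close to $(\varphi,0)$ whose solutions are unbounded in $H^1$. Jeanjean and Le Coz [JL, Theorem 3] extended this to $N=2$, assuming a local existence theory (their Assumption H). Both arguments need radial solutions. The theorem of [JL] gives divergence along a sequence of times, with no rate, and $N=1$ is stated there as an open question.

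Under additional superlinearity or convexity hypotheses, finite-time blow-up is known in all dimensions without symmetry. See Payne–Sattinger [PS], Berestycki–Cazenave [BC] and Ibrahim–Masmoudi–Nakanishi [IMN]. The last paper also corrects and extends the variational Theorems 1 and 2 of [JL]. Those hypotheses necessarily exclude equations all of whose solutions are global, such as $g(s)=-s+3s^3-s^5$ with $N\le2$.

For such equations one expects an expanding bubble of "true vacuum". See Coleman [C], and [AS] for a recent asymptotic study of related one-dimensional models. I know of no earlier proof of a power growth rate under the hypotheses above.

### New results

Call $g$ *nondegenerate* if $\liminf_{s\to\infty}|G(s)|>0$ and no $s>0$ satisfies $G(s)=g(s)=0$.

**Theorem 1.** *Let $N\ge1$, and let $u$ be a solution on $[0,\infty)$ with $\vec u(0)\in\mathcal U$. Then $\|u(t)\|_{H^1}\to\infty$ as $t\to\infty$. More precisely:*

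*(a) If $N\le5$, or if $g$ is nondegenerate, there is $c>0$ such that for all large $t$,*
$$\|u_t(t)\|_2\,\|\nabla u(t)\|_2\ge ct^N,\qquad \int G(u(t))\,dx\ge ct^N. \tag{4}$$

*(b) If $N\ge6$, then even without nondegeneracy, (4) holds with $t^{(\sqrt N+1)^2/2}$ in place of $t^N$, and*
$$\limsup_{t\to\infty}t^{-N/2}\|\vec u(t)\|>0 .$$

**Theorem 2.** *Let $N\ge1$. Every ground state $\varphi$ is an $H^1$ limit of functions $v$ with $(v,0)\in\mathcal U$. Suppose that $N\le6$, or that $|g(s)|\le C(s+s^{N/(N-2)})$. Then every datum in $\mathcal U$ has a solution on some $[0,T)$, $T\le\infty$, with $\|u(t)\|_{H^1}\to\infty$ as $t\to T$.*

**Theorem 3 (optimality).** *Let $g(s)=-s+g_0(s)$, with $g_0\in C_c^\infty((0,\infty))$, satisfy the standing hypotheses and be nondegenerate. In every dimension, solutions with data in $\mathcal U$ are global, and $\|\vec u(t)\|\asymp t^{N/2}$ as $t\to\infty$.*

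For $N=2$, every weak solution allowed in [JL] is a solution in our sense (Lemma 5). So these results contain [JL, Theorem 3], and Assumption H is no longer a hypothesis.

Two limitations remain in high dimensions. For $N\ge7$ and $g$ growing faster than $s^{N/(N-2)}$, Theorem 1 applies to all solutions, but I do not prove local existence. For $N\ge6$ and degenerate $g$, I obtain the optimal rate only along a sequence of times.

The proofs estimate
$$L(t)=\int_0^t\!\!\int\ell\,dx\,dt',\qquad \ell=\operatorname{tr}\sigma=N|u_t|^2+|\nabla u|^2 .$$
Section 3 proves $L(t)/t\to\infty$ by a maximum principle in space-time. Section 4 upgrades this to power growth by a monotonicity formula. Section 5 obtains the optimal exponent for $N\ge6$.

We write $D=(\partial_t,\nabla)$. Note that $\sigma\ge0$, $|\sigma|\le\ell$ and $|p|\le\ell/2$. We fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

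## 2. Preliminaries

The map $v\mapsto G(v)$ is continuous from $H^1$ to $L^1$ and bounded on bounded sets. For $N\ge2$,
$$G(z)\le-c|z|^2+G_1(z),\qquad |G(z)|\le C|z|^2+G_1(z), \tag{5}$$
where $G_1=C|z|^{2N/(N-2)}$ if $N\ge3$, and $G_1=C|z|^2(e^{|z|^2}-1)$ if $N=2$. The Sobolev and Moser–Trudinger inequalities give $\int G_1(v)=o(\|v\|_{H^1}^2)$ as $v\to0$ in $H^1$.

**Lemma 4.** *If $\nu(v)=1$, then $S(v)\ge m$.*

*Proof.* For $N=1$ we have $G(v)\le0$, so $S(v)\ge\int\big||v|'\big|\sqrt{-2G(v)}\ge m$.

For $N\ge2$ we have $S(v)=\Pi(v)+\|\nabla v\|_2^2/N$, so it suffices to show $\Pi(v)\ge0$. Otherwise $\Pi(|v|)<0$. By (5), $\Pi(s|v|)>0$ for small $s>0$, so $\Pi(s|v|)=0$ for some $s\in(0,1)$. Then (2) gives $Nm\le s^2\|\nabla v\|_2^2<Nm$, a contradiction. ∎

**Lemma 5.** *(a) Let $u$ solve (1) in distributions, with $\vec u$ weakly continuous in $H^1\times L^2$ and $g(u)\in L^1_{\rm loc}([0,T);L^2)$. Then $u$ is a solution. The condition on $g(u)$ is automatic if $N\le2$ or $|g(s)|\le C(s+s^{N/(N-2)})$.*

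*(b) In these two cases, and also if $3\le N\le6$, every datum has a solution on some $[0,T)$ such that either $T=\infty$, or $\|u(t)\|_{H^1}\to\infty$ as $t\to T$.*

*Proof.* (a) Linear theory gives strong continuity of $\vec u$. Mollify in $x$ and pass to the limit in the local energy and momentum identities for the linear wave equation with source $g(u)$. The source terms are $\operatorname{Re}(\overline{g(u)}Du)\in L^1_{\rm loc}$, and they equal $DG(u)$ by the chain rule on almost every line. This gives (3). In the two stated cases, $g$ maps bounded subsets of $H^1$ to bounded subsets of $L^2$.

(b) On $[0,\tau]$, $\tau\le1$, let $\|u\|_X=\sup_t\|\vec u(t)\|$. If $3\le N\le6$, add to this norm $\|u\|_{L^q_tL^{2q}_x}$, where $q=\frac{N+2}{N-2}$. The energy and Strichartz estimates [KT] give
$$\|u\|_X\le C_0\big(\|\vec u(0)\|+\|u_{tt}-\Delta u\|_{L^1L^2}\big).$$
For each $\varrho>0$ there is $\tau(\varrho)>0$ such that $\|u\|_X\le3C_0\varrho$ implies $\|g(u)\|_{L^1L^2}\le\varrho$. For $3\le N\le6$ this follows from $|g(s)|\le C_\varepsilon s+\varepsilon s^q$.

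Given data of norm at most $\varrho$, solve $(\partial_t^2-\Delta)u_k(t)=g(u_k(t-1/k))$ step by step, with right side $0$ for $t<1/k$. Then $\|u_k\|_X\le2C_0\varrho$. A subsequence converges in $C([0,\tau];L^2_{\rm loc})$ to some $u$. The right sides are locally bounded in $L^r$ for some $r>1$, so they converge to $g(u)$ in $L^1_{\rm loc}$. By Fatou's lemma $g(u)\in L^1L^2$, and (a) applies.

Prolong $u$ maximally within the class in (a). Suppose that $T<\infty$ and $\|\vec u(t_0)\|\le\varrho$ for some $t_0>T-\tau(\varrho)$. A continuity argument gives $g(u)\in L^1([t_0,T);L^2)$, so $u$ can be prolonged, which is impossible. Thus $T<\infty$ implies $\|\vec u(t)\|\to\infty$. Conservation of energy then gives $\|u(t)\|_{H^1}\to\infty$. ∎

For any solution, $e,p,\sigma$ are continuous in $t$ with values in $L^1$. Hence (3) may be tested with a bounded Lipschitz function $A$ and a bounded Lipschitz vector field $B$:
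$$\Big[\int(Ae+B\cdot p)\,dx\Big]_0^t=\int_0^t\!\!\int\Big((A_t-\operatorname{div}B)e+(\nabla A+B_t)\cdot p+\nabla B:\sigma\Big). \tag{6}$$
In particular $E$ is conserved. By Lemma 4, $\mathcal U$ is invariant.

**Lemma 6.** *For every solution and every $\varepsilon>0$ there is $R\ge1$ such that, for all $t\in[0,T)$,*
$$\int_{|x|>R+t}(\ell+|e|)\,dx\le\varepsilon. \tag{7}$$
*On the same region, $|u|\le\varepsilon$ if $N=1$, and $\int|u|^2dx\le\varepsilon$ if $N\ge2$.*

*Proof.* For $r\ge1$, define on $\Omega_r=\{|x|>r\}$
$$v_{r,t}(x)=u\big(\min(t,|x|-r),x\big).$$
For almost every $r$, the map $t\mapsto v_{r,t}$ is continuous into $H^1(\Omega_r)$. Indeed, this holds for the spatial mollifications $u_k$. By Fubini's theorem, along a subsequence $(u_k,Du_k)\to(u,Du)$ in $L^2$ on compact parts of almost every cone $|x|=r+t$. The corresponding maps therefore converge locally uniformly in $t$.

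With $\omega=x/|x|$ we have $e-p\cdot\omega=\frac12|\nabla u+\omega u_t|^2-G(u)$. Apply (6) with $B=0$ and $A$ an arbitrary smooth step function of $|x|-t$. For almost every $r$ we obtain
$$\int_{\Omega_r}\Big(\tfrac12|\nabla v_{r,t}|^2-G(v_{r,t})\Big)+\tfrac12\int_{|x|>r+t}|u_t(t)|^2=\int_{\Omega_r}e(0)=:\varepsilon_r, \tag{8}$$
first for rational $t$ and then for all $t$ by continuity. As $r\to\infty$, both $\varepsilon_r$ and $\|v_{r,0}\|_{H^1(\Omega_r)}$ tend to zero.

Let $N\ge2$. The domains $\Omega_r$ have uniformly bounded $H^1$ extension operators. By (5), there are constants independent of $r$ such that $\|v\|_{H^1(\Omega_r)}\le\delta_0$ implies
$$\int_{\Omega_r}\big(\tfrac12|\nabla v|^2-G(v)\big)\ge c\|v\|_{H^1(\Omega_r)}^2,\qquad\int_{\Omega_r}|G(v)|\le C\|v\|_{H^1(\Omega_r)}^2 .$$
For large $r$, (8) and continuity give $c\|v_{r,t}\|_{H^1}^2+\frac12\int_{|x|>r+t}|u_t|^2\le\varepsilon_r$ for all $t$. The claims follow.

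Let $N=1$. As long as $\|v_{r,t}\|_\infty\le\eta$, the integrands in (8) are nonnegative, and
$$\int_0^{\|v_{r,t}\|_\infty}\sqrt{-2G}\le\varepsilon_r .$$
By continuity, $\|v_{r,t}\|_\infty$ stays small for all $t$ if $r$ is large. Then $G(v_{r,t})\le0$, and (7) follows from (8). ∎

**In Sections 3–5, $u$ is a global solution with data in $\mathcal U$.** Fix $R$ as in Lemma 6, with $\varepsilon<\min(1,m/2)$, and also $\varepsilon<\eta$ if $N=1$. We call $\{|x|\le R+t\}$ the *interior* and its complement the *exterior*.

Fix $b\in C_c^\infty(\mathbb R^N)$ with $b=|x|^2/2$ for $|x|\le5$. Take $A=Nt$ and $B=\lambda(\nabla b)(x/\lambda)$ in (6), and use (7). This gives the virial identity
$$\lambda\int(\nabla b)(x/\lambda)\cdot p(t,x)\,dx=L(t)+O(\lambda)\qquad(\lambda\ge R,\ 0\le t\le4\lambda). \tag{9}$$
Taking $\lambda=t$, and using conservation of energy, we get for $t\ge R$
$$E+\int G(u(t))\ \ge\ \|u_t(t)\|_2\|\nabla u(t)\|_2\ \ge\ c\,\frac{L(t)}t-C. \tag{10}$$

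## 3. A maximum principle in space-time

This step replaces radial symmetry and covers $N=1$. Reflecting a function across hyperplanes is a device familiar from the symmetry theory of minimizers, developed by Lopes and Mariş; see [M].

**Proposition 7.** $L(t)/t\to\infty$ as $t\to\infty$.

*Proof.* **A subharmonic potential.** For $t\ge0$ and $y\in\mathbb R$, define the continuous functions
$$M(t,y)=\int_{x_1<y}e\,dx-\frac E2,\qquad P(t,y)=\int_{x_1<y}p_1\,dx .$$
By (3), in distributions,
$$M_t=-P_y,\qquad M_y-P_t=\int_{x_1=y}\sigma_{11}\ge0 .$$
So there is a $C^1$ function $\Psi$ with $\Psi_y=M$, $\Psi_t=-P$ and $\Psi(0,0)=0$. It satisfies
$$\Psi_{tt}+\Psi_{yy}\ge0,\qquad |\Psi(t,y)|\le C|y|+L(t). \tag{11}$$

**The region between two barriers.** Restrict $u(t)$ to $\{x_1<y\}$ and extend it evenly across $x_1=y$. Let $\nu_-(t,y)$ be the value of $\nu$ at this extension. Define $\nu_+$ in the same way from $\{x_1>y\}$. Explicitly,
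$$\nu_-=\eta^{-1}\sup_{x\le y}|u|\quad(N=1),\qquad \nu_-=\frac2{Nm}\int_{x_1<y}|\nabla u|^2\quad(N\ge2).$$
Both $\nu_\pm$ are continuous. In $y$, $\nu_-$ is nondecreasing and $\nu_+$ is nonincreasing. Moreover,
$$\max(\nu_-,\nu_+)\ge\nu(u(t))>1. \tag{12}$$

Let $\mathcal K$ be the closed set $\{(t,y):\nu_-\ge1,\ \nu_+\ge1\}$. For each $t$ there is a point $y$ with $\nu_-=1$, and $(t,y)\in\mathcal K$ by (12). By Lemma 6, $\mathcal K\subset\{|y|\le R+t\}$.

Put $\delta=(m-E)/2>0$. If $\nu_-(t,y)=1$, Lemma 4 applied to the even extension gives $\int_{x_1<y}e\ge m/2$. The same argument applies on the other side. Thus
$$\Psi_y\ge\delta\ \text{ where }\nu_-=1,\qquad \Psi_y\le-\delta\ \text{ where }\nu_+=1. \tag{13}$$

**Convexity.** With $\tau=R+t$, set
$$H=\Psi+\frac\delta4\Big(\frac{y^2}\tau-\tau\log\tau\Big),\qquad H^*(t)=\max\{H(t,y):(t,y)\in\mathcal K\}.$$
Then $H_{tt}+H_{yy}\ge\delta/(4\tau)>0$, and $|H_y-\Psi_y|\le\delta/2$ on $\mathcal K$.

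We claim that $H^*$ is convex. Otherwise there are $t_1<t_2$ and an affine function $a(t)$ such that the maximum of $H-a$ on the compact set $\mathcal K\cap\{t_1\le t\le t_2\}$ is attained at a point $(t_0,y_0)$ with $t_1<t_0<t_2$.

Suppose that $\nu_-=1$ at this point. Then $\nu_+>1$ there, so $(t_0,y)\in\mathcal K$ for $y$ slightly larger than $y_0$. But $H_y(t_0,y_0)>0$ by (13), which contradicts maximality. In the same way, $\nu_+\ne1$ at this point.

Hence $(t_0,y_0)$ is an interior point of $\mathcal K$, and $H-a$ has a local maximum there. Since the distributional Laplacian of $H-a$ is locally bounded below by a positive constant, this contradicts the mean value inequality. The claim is proved.

Convexity gives $H^*(t)\ge-Ct$ for $t\ge1$. By (11),
$$H^*(t)\le L(t)+C\tau-\tfrac\delta4\tau\log\tau .$$
Therefore $L(t)\ge\frac\delta4t\log t-Ct$ for $t\ge1$. ∎

## 4. A monotonicity formula

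Put
$$\alpha=2\sqrt N,\qquad\kappa=\tfrac12(\sqrt N-1)^2,\qquad\beta=\alpha+\kappa=\tfrac12(\sqrt N+1)^2,\qquad\gamma=\min(N,\beta).$$
Then $\alpha+2\kappa=N+1$. For $N\le5$ we have $\kappa<1$ and $\gamma=N$. For $N\ge6$ we have $\kappa>1$ and $\gamma=\beta$. Also $\beta>2$, except when $N=1$, in which case $\beta=2$ and $\kappa=0$.

**Proposition 8.** $L(t)\ge ct^{\gamma+1}$ *for all large $t$.*

*Proof.* **Step 1: a functional that stays positive.** Let $\lambda\ge2R$. In this step, constants do not depend on $\lambda$. Write $s=t+\lambda$, $r=|x|$ and $\rho=r/s$. Define
$$w=s^{-\alpha}\max(s^2-r^2,\lambda s/2)^{-\kappa}\chi(\rho),\qquad A=-sw,\qquad B=xw,$$
$$J(t)=\int(Ae+B\cdot p)\,dx .$$
Direct differentiation gives, almost everywhere,
$$|A|+|B|\le C\lambda^{-N}(s/\lambda)^{1-\beta},\qquad |DA|+|DB|\le C\lambda^{-N-1}(s/\lambda)^{-\beta}(1+\kappa s/\lambda). \tag{14}$$
The second bound has integral $O(\lambda^{-N})$ over $t\ge0$. So $J(0)=O(\lambda^{-N})$, and by (7) the exterior contributes $O(\lambda^{-N})$ to the right side of (6), uniformly in $t$.

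In the interior, $s-r\ge\lambda/2$, so $w=s^{-\alpha}(s^2-r^2)^{-\kappa}$. With $k=2\kappa/(1-\rho^2)$,
$$\nabla w=kxw/s^2,\qquad w_t=-(\alpha+k)w/s. \tag{15}$$
It follows that
$$A_t-\operatorname{div}B=(\alpha+2\kappa-N-1)w=0 .$$
The nonlinearity therefore drops out of (6). The remaining integrand is $wQ$, where
$$Q=(N+k\rho^2)|u_t|^2+(1+k\rho^2)|u_r|^2+\rho(\alpha+2k)\operatorname{Re}(\bar u_tu_r)+\big(|\nabla u|^2-|u_r|^2\big).$$
Using $\alpha^2=4N$ and $k(1-\rho^2)=N+1-\alpha$, we find
$$4(N+k\rho^2)(1+k\rho^2)-\rho^2(\alpha+2k)^2=4N(1-\rho^2)>0 .$$
So $Q\ge0$ throughout the interior. In the part of the interior where $t\le\lambda$ we have $\rho\le3/4$, and hence $wQ\ge c\lambda^{-N-1}\ell$. Therefore
$$J(t)\ge c\lambda^{-N-1}L(\lambda)-C\lambda^{-N}\qquad(t\ge\lambda).$$
By Proposition 7 we can fix $\lambda$ so that the right side is a number $j>0$. From now on, constants may depend on $\lambda$.

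**Step 2: an upper bound for averages of $J$.** Let $T\ge\lambda$. Let $\theta(t)=\theta_0(t/T)$, where $0\le\theta_0\in C_c^\infty((1,2))$ has integral $1$. Put
$$\hat A(t,x)=\int_t^\infty\theta(t')\,(t'+\lambda)\,w(t',x)\,dt' .$$
Then $\hat A_t=\theta A$, and $\hat A=0$ for $t\ge2T$. Applying (6) to the pair $(\hat A,0)$ gives
$$jT\le\int\theta J\,dt=\int_0^{2T}\!\!\int(\theta B-\nabla\hat A)\cdot p\;-\int\hat A(0)e(0). \tag{16}$$
By (14),
$$|\hat A|\le CT^{2-\beta}\le C,\qquad|\theta B|+|\nabla\hat A|\le CT^{1-\beta}(1+\kappa T)=o(1).$$
Thus the last term of (16) and the exterior part of the double integral are both $o(T)$.

If $(t,x)$ lies in the interior, so does $(t',x)$ for every $t'\ge t$. There (15) gives $s\nabla w=-x(w_t+\alpha w/s)$. Integrating by parts in $t'$,
$$\nabla\hat A-\theta B=x\int_t^\infty\Big(\theta'(t')-\frac{\alpha\theta(t')}{t'+\lambda}\Big)w(t',x)\,dt' .$$
For $t\le2T$ we have $|x|\le3T$, and $w\le s^{-\beta}(s-r)^{-\kappa}$ in the interior. Consequently
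$$|\nabla\hat A-\theta B|\le CT^{-\beta}\int_{\lambda/2}^{3T}\xi^{-\kappa}\,d\xi\le CT^{-\gamma}.$$
Now (16) gives $jT\le CT^{-\gamma}L(2T)+o(T)$, which proves the proposition. ∎

By (10), estimate (4) holds with exponent $\gamma$. Since $\int G$ is bounded on bounded subsets of $H^1$, we get $\|u(t)\|_{H^1}\to\infty$. This proves Theorem 1 for $N\le5$, and the first assertion of (b).

## 5. The optimal exponent for $N\ge6$

The idea is that negative energy cannot be carried by a vanishing fraction of space-time. We first prove a general lemma.

The lemma is closely related to the vanishing mass theorem of Gennaioli and Rindler [GR], and the use of the heat flow follows their idea. Their theorem concerns fields that are bounded in $L^1$ and tend to zero in measure, which we do not assume. The subsolution of homogeneity $q<1$ used below is in the spirit of Stein and Weiss [SW].

Let $\mathcal C$ be the closed convex cone of real $d\times d$ matrices $Z$ such that $\xi\cdot Z\xi\ge0$ for all $\xi$ and $|Z|\le2\operatorname{tr}Z$. Here $|Z|$ is the Frobenius norm. In this section $D$ and $\Delta$ act on $\mathbb R^d$, and $\operatorname{Div}$ is the row-wise divergence.

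**Lemma 9.** *Let $\Omega\subset\mathbb R^d$ be open. Let $\mu_n\in L^1_{\rm loc}(\Omega)$ converge to $\mu$ in distributions. Let $Z_n$ be bounded in $L^1(\Omega)$, with values in $\mathcal C$, and suppose that*
$$D\mu_n+\operatorname{Div}Z_n=0 .$$
*If $1_{\{\mu_n>0\}}\to0$ in $L^1_{\rm loc}$, then $\mu\le0$.*

*Proof.* We may assume that $Z_n$ converges weakly-* to a measure $Z$. Fix balls $B_0\Subset B_1\Subset\Omega$, and $0\le\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{B_1}$. Let $\Gamma_s$ be the heat kernel. For $0<s\le1$ put
$$a=\Gamma_s*(\zeta\mu_n),\qquad Y=I+\Gamma_s*(\zeta Z_n).$$
Both are annihilated by $\mathcal H=\Delta-\partial_s$. Also $Y\in\mathcal C$, $\operatorname{tr}Y\ge1$, and
$$Da+\operatorname{Div}Y=f:=\Gamma_s*(\mu_nD\zeta+Z_nD\zeta). \tag{17}$$
By the uniform boundedness principle, the $\mu_n$ are uniformly bounded distributions of some fixed order near $\operatorname{supp}\zeta$. Hence $|f|\le Ce^{-c/s}$ on $B_1$, and $|a|\le Cs^{-k_0}$ for some $k_0$, uniformly in $n$.

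Fix $\Lambda>1$. Constants below may depend on $\Lambda$.

**Step 1: a subsolution.** Set $\vartheta=1/(4\Lambda^2)$, $q=1-\vartheta/(12d)$, and
$$\psi(W)=(\Lambda-\operatorname{tr}W)_+^4\,e^{\vartheta|W|^2/2}.$$
Define $F(a,Y)=a^q\psi(Y/a)$ for $a>0$, and $F=0$ for $a\le0$. This function is $C^2$ on $\{\operatorname{tr}Y>0\}$. We claim that
$$\mathcal H\,F(a,Y)\ge-C|f|^2. \tag{18}$$

Where $F=0$, its first two derivatives vanish. So suppose $F>0$, in which case $a>1/\Lambda$. Put $W=Y/a$, $\xi=Da/a$ and $\phi=\log\psi$. Equation (17) becomes
$$(I+W)\xi=-\operatorname{Div}W+f/a .$$
Take the scalar product with $\xi$ and use $\xi\cdot W\xi\ge0$. This gives
$$|\xi|^2\le2d|DW|^2+2|f|^2/a^2. \tag{19}$$

For a matrix $V$, put $y=\operatorname{tr}V/(\Lambda-\operatorname{tr}W)$. Then $4y=\vartheta\,W:V-\phi'(W)V$. Since $\vartheta|W|^2\le1$, it follows that $4y^2\le\frac\vartheta2|V|^2+\frac12(\phi'V)^2$. Hence
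$$\frac{\psi''[V,V]}\psi=\vartheta|V|^2-4y^2+(\phi'V)^2\ge\frac\vartheta2|V|^2+\frac12(\phi'V)^2 .$$
Using $\mathcal HW=-2\xi\cdot DW$ and then Young's inequality,
$$\begin{aligned}\frac{\mathcal HF}F&=\sum_i\frac{\psi''[\partial_iW,\partial_iW]}\psi-2(1-q)\,\xi\cdot D\big(\phi(W)\big)-q(1-q)|\xi|^2\\&\ge\frac\vartheta2|DW|^2-3(1-q)|\xi|^2 .\end{aligned}$$
By (19) and the choice of $q$, this is at least $-6|f|^2/a^2$. Since $F/a^2$ is bounded, (18) follows.

**Step 2: truncation.** For $K\ge1$ put
$$U=\chi(a/K)F(a,Y)+C_1K^{q-1}\big(\sqrt{K^2+|Y|^2}-K\big).$$
We have
$$\mathcal H\sqrt{K^2+|Y|^2}\ge K^2(K^2+|Y|^2)^{-3/2}|DY|^2\ge0 .$$
The cutoff affects (18) only where $K\le a\le2K$ and $F>0$. There $|Y|\le4\Lambda K$, so the last display is at least $cK^{-1}|DY|^2$. By homogeneity, the Hessian of $\chi(a/K)F$ in $(a,Y)$ is $O(K^{q-2})$ there. Since $|Da|\le\sqrt d\,|DY|+|f|$, in that region
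$$\mathcal H(\chi F)\ge-CK^{q-2}\big(|DY|^2+|f|^2\big).$$
Choose $C_1$ large, independently of $K$ and $n$. Then everywhere
$$\mathcal HU\ge-C|f|^2,\qquad0\le U\le CK^q1_{\{a>0\}}+CK^{q-1}|Y|. \tag{20}$$

**Step 3: passage to the limit.** Let $0\le\zeta_1\in C_c^\infty(B_1)$ equal $1$ near $\overline{B_0}$. Then
$$(\partial_s-\Delta)(\zeta_1U)\le C\zeta_1|f|^2+U\Delta\zeta_1-2\operatorname{div}(UD\zeta_1).$$
By (20), $\|U(s)\|_{L^1(B_1)}\le CK$. As $s\to0$, $U$ converges in $L^1(B_1)$ to its value at $(a,Y)=(\mu_n,I+Z_n)$. Duhamel's formula and (20) give, on $B_0$,
$$U(s)\le Cs^{-d/2}\Big(K^q\,|B_1\cap\{\mu_n>0\}|+K^{q-1}\Big)+CKe^{-c_0/s}$$
for some $c_0>0$.

For a fixed small $s$, choose $K=e^{c_0/(2s)}$. Then $|a(s)|\le K$, so $U(s)\ge F(a,Y)$. Let $n\to\infty$. Writing $a_s=\Gamma_s*(\zeta\mu)$ and $Y_s=I+\Gamma_s*(\zeta Z)$, we obtain
$$\sup_{B_0}F(a_s,Y_s)\le Cs^{-d/2}K^{q-1}+C/K\longrightarrow0\qquad(s\to0).$$
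If $a_s\ge2\operatorname{tr}Y_s/\Lambda$, then $F(a_s,Y_s)\ge(\Lambda/2)^4a_s^q$. Hence $a_s\le2\operatorname{tr}Y_s/\Lambda+o(1)$ uniformly on $B_0$. Letting $s\to0$ gives $\mu\le2(d+\operatorname{tr}Z)/\Lambda$ on $B_0$. Finally let $\Lambda\to\infty$. ∎

We return to $u$. Take $d=N+1$, $\Omega=(0,4)\times\mathbb R^N$, and
$$Z=\begin{pmatrix}0&-p^{\mathsf T}\\p&\sigma\end{pmatrix}.$$
Then $Z\in\mathcal C$ and $\operatorname{tr}Z=\ell$, and (3) reads $De=\operatorname{Div}Z$.

Let $h(\lambda)=L(\lambda)/\lambda^{N+1}$, a positive continuous function. Suppose that
$$\liminf_{\lambda\to\infty}h(\lambda)=0. \tag{21}$$
Choose $4\lambda_n$ to minimize $h$ on $[1,n]$. Then $\lambda_n\to\infty$, and for large $n$,
$$h(4\lambda_n)\le h(\lambda_n)\le4^{N+1}h(4\lambda_n)\to0 .$$
For $z\in\Omega$ define
$$e_n(z)=\frac{e(\lambda_nz)}{h(\lambda_n)},\qquad Z_n(z)=\frac{Z(\lambda_nz)}{h(\lambda_n)},\qquad\Sigma_n=\{z\in\Omega:e_n(z)<0\}.$$

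**Lemma 10.** *Under (21), $Z_n$ is bounded in $L^1(\Omega)$, $e_n$ is bounded in distributions, and $1_{\Sigma_n}$ does not tend to $0$ in $L^1_{\rm loc}(\Omega)$.*

*Proof.* First, $\int_\Omega\operatorname{tr}Z_n=L(4\lambda_n)/L(\lambda_n)\le4^{N+1}$. By (7), conservation of energy and Proposition 7, uniformly for $0<t<4$,
$$\int_{|x|>5}|e_n|\,dx+\Big|\int e_n\,dx\Big|\le\frac{C\lambda_n}{L(\lambda_n)}\to0. \tag{22}$$
Any test function differs from a translate supported in $|x|>5$ by the $x_1$-derivative of a test function. So (22) and $De_n=\operatorname{Div}Z_n$ show that $e_n$ is bounded in distributions.

Suppose that $1_{\Sigma_n}\to0$ in $L^1_{\rm loc}$. By Lemma 9 with $\mu_n=-e_n$, every subsequential limit of $e_n$ is a nonnegative measure. By (22) that measure is zero. Thus $e_n\to0$ in distributions.

On the other hand, (3) and (9) give, for $1<t<4$,
$$\frac d{dt}\int b(x)\,e_n(t,x)\,dx=\frac{L(\lambda_nt)+O(\lambda_n)}{L(\lambda_n)}\ge1-o(1).$$
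The left side tends to zero in distributions, a contradiction. ∎

**Proof of the remaining assertion of Theorem 1(b).** Suppose that $\|\vec u(t)\|^2=o(t^N)$. Then (21) holds. Where $e<0$ we have $G(u)>0$, so $|u|$ is bounded below there by a positive constant. Hence
$$|\Sigma_n|\le C\lambda_n^{-N-1}\int_0^{4\lambda_n}\|u(t)\|_2^2\,dt\to0 .$$
This contradicts Lemma 10. ∎

**Proof of Theorem 1(a) for $N\ge6$.** Let $g$ be nondegenerate. By (10), it suffices to rule out (21). Assume (21), and put $\tilde e_n=e(\lambda_n\cdot)$ and $\tilde Z_n=Z(\lambda_n\cdot)$. Since $h(\lambda_n)\to0$, Lemma 10 shows that $\tilde e_n\to0$ in distributions and $\tilde Z_n\to0$ in $L^1(\Omega)$.

For $\zeta\in C_c^\infty(\Omega)$, with $\Delta^{-1}$ the Newtonian potential,
$$\zeta\tilde e_n=\Delta^{-1}\operatorname{div}\operatorname{Div}(\zeta\tilde Z_n)+\Delta^{-1}\operatorname{div}\big(\tilde e_nD\zeta-\tilde Z_nD\zeta\big).$$
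The second term tends to zero locally uniformly away from $\operatorname{supp}D\zeta$. To handle the first, mollify the identity, apply the Calderón–Zygmund weak $(1,1)$ inequality, and remove the mollification. We conclude that $\tilde e_n\to0$ locally in measure.

We next claim that for every $\varepsilon_1>0$ there is $\varepsilon_2>0$ such that every unit cube $\mathcal Q\subset\{t>0\}$ satisfies
$$\int_{\mathcal Q}\big(\ell+\min(1,|e|)\big)<\varepsilon_2\quad\Longrightarrow\quad|\mathcal Q\cap\{e<0\}|<\varepsilon_1. \tag{23}$$
Take any sequence of cubes on which the integral tends to zero. Translate them to one cube $\mathcal Q$, and call the translated solutions $u_k$. By Poincaré's inequality, $u_k-z_k\to0$ in $H^1(\mathcal Q)$ for some constants $z_k$. Also $G(u_k)\to0$ in measure.

Since $\liminf_{s\to\infty}|G(s)|>0$, the $z_k$ are bounded. Pass to any subsequence with $z_k\to z$; then $G(z)=0$. For $N\ge6$ we have $|g(s)|\le C(1+s^2)$, so $g(u_k)\to g(z)$ in $L^1(\mathcal Q)$. Equation (1) now gives $g(z)=0$, and nondegeneracy forces $z=0$. Thus $u_k\to0$ in measure. Since $e\ge0$ wherever $|u|$ is small, (23) follows.

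Let $\Omega'\Subset\Omega$. There are $O(\lambda_n^d)$ unit lattice cubes meeting $\lambda_n\Omega'$, and the sum over these cubes of the integrals in (23) is $o(\lambda_n^d)$. By Chebyshev's inequality and (23),
$$|\Sigma_n\cap\Omega'|\le C\varepsilon_1+o(1).$$
As $\varepsilon_1$ is arbitrary, this contradicts Lemma 10. The proof of Theorem 1 is complete. ∎

## 6. Instability and optimality

**Proof of Theorem 2.** The last assertion follows from Lemma 5(b) and Theorem 1. It remains to approximate $\varphi$ by functions $v$ with $S(v)<m$ and $\nu(v)>1$.

For $N\ge3$, take $v=\varphi(\cdot/\mu)$ with $\mu\downarrow1$, using dilations as in [Sh]. Then $\nu(v)=\mu^{N-2}>1$ and
$$S(v)=m\Big(\frac N2\mu^{N-2}-\frac{N-2}2\mu^N\Big)<m .$$

For $N=2$, take $v=s\varphi(\cdot/\mu)$ with $\mu>1$, as in [JL]. At $s=1$ we have $S(v)=m$ and $\partial_sS(v)=(1-\mu^2)\|\nabla\varphi\|_2^2<0$. So $S(v)<m$ and $\nu(v)=s^2>1$ for $s$ slightly larger than $1$. Both parameters can be taken arbitrarily close to $1$.

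For $N=1$, normalize $\varphi$ to be even and positive. For small $\varepsilon>0$ set
$$v(x)=\begin{cases}\eta+\varepsilon^2(\varepsilon-|x|),&|x|\le\varepsilon,\\ \varphi(|x|-\varepsilon),&|x|\ge\varepsilon.\end{cases}$$
Then $\nu(v)>1$, and $v\to\varphi$ in $H^1$ as $\varepsilon\to0$. Moreover,
$$S(v)=m+\varepsilon^5-\big(g(\eta)+o(1)\big)\varepsilon^4<m .\qquad∎$$

**Proof of Theorem 3.** Such nonlinearities exist. Choose $G$ smooth, equal to $-s^2/2$ near $0$ and to a constant minus $s^2/2$ near infinity, with exactly two positive zeros, both simple.

Since $g$ is globally Lipschitz, all solutions extend globally. Write $G=-|z|^2/2+G_0$, where $G_0$ is bounded and vanishes near $0$. Conservation of energy reads
$$\|\vec u(t)\|^2=2E+2\int G_0(u(t))\,dx .$$
By Lemma 6 with $\varepsilon$ small, the region $|x|>R+t$ contributes a bounded amount. The region $|x|\le R+t$ contributes at most $C(R+t)^N$. Hence $\|\vec u(t)\|\le C(1+t)^{N/2}$. Theorem 1(a) gives the matching lower bound. ∎

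Thus, under the standing hypotheses, the exponent $N/2$ cannot be increased in any dimension, and the conclusion of Theorem 2 cannot be strengthened to finite-time blow-up.
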